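\documentclass[letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Esp}{\mathrm{E}_{\mathrm{SP}}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Refinement of the Sphere-Packing Bound:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the refined sphere-packing bound of Altu\u{g} and Wagner for constant composition codes on an arbitrary discrete memoryless channel. The pre-factor is $\Omega(N^{-\frac12(1+(1+\zeta)\rho_R^\ast)})$ for every $\zeta>0$, where $N$ is the blocklength and $-\rho_R^\ast$ is the left derivative of the sphere-packing exponent at rate $R$. Two elementary estimates of one mean absolute deviation take the place of the Berry--Esseen theorem. They hold at every blocklength, with explicit constants that do not depend on the composition.
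\end{abstract}

\section{Introduction}
\label{sec:intro}

At a fixed rate $R$ below the capacity of a discrete memoryless channel (DMC), the sphere-packing bound limits how quickly the error probability of a block code can decay with the blocklength $N$. The bound is the product of an exponential term $e^{-N\Esp(R)}$ and a sub-exponential pre-factor. The classical proofs were aimed at the exponential term. That of Shannon, Gallager and Berlekamp~\cite{SGB67} leaves a pre-factor $e^{-O(\sqrt N)}$, and that of Haroutunian~\cite{haroutunian68}, \cite{CK81} leaves a power of $N$ that depends on the alphabet sizes.

Altu\u{g} and Wagner obtained a pre-factor governed by the slope of $\Esp$, first for symmetric channels~\cite{AW11} and then for constant composition codes on any DMC~\cite{AW14}. Their proof of the latter result has two main parts. One is a large deviations estimate in the style of Bahadur and Ranga Rao~\cite{BR60}, derived from the Berry--Esseen theorem. The other is a study of a saddle-point, whose existence, uniqueness and continuity allow this estimate to be applied uniformly over compositions. Cheng, Hsieh and Tomamichel~\cite{CHT19} extended the method to classical-quantum channels.

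The simplest earlier proof that we know is due to Nakibo\u{g}lu~\cite{nakiboglu19}, \cite{nakiboglu20}. It applies the Berry--Esseen theorem directly to a tilted measure, and it takes the required properties of the output distribution from the theory of Augustin information. The resulting bound~\cite[Theorem~5.1]{nakiboglu20} covers general alphabets, but its constants depend on the composition. As noted there, a further worst-case step is needed to recover the theorem of~\cite{AW14}.

This paper proves that theorem in full, including the uniformity over compositions and the case of channels with zero entries. We use no normal approximation, no minimax theorem, no R\'enyi or Augustin quantities, and no uniqueness or continuity of optimizers. The tools are convexity and the inequalities of H\"older, Fano and data processing. Two observations make this possible.
\begin{enumerate}
\item[(i)] \textit{The factor $1/\sqrt N$ comes from a mean absolute deviation.} The relevant sum of independent random variables has a mean absolute deviation of order $\sqrt N$. Leaving out one summand at a time bounds the same quantity by a constant times $N$ times the pre-factor of the tail probability.
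\item[(ii)] \textit{The uniformity comes from the hypothesis $R>R_\infty$.} The variance of the sum is at least an explicit constant times $N(R-R_\infty)^2$, whatever the composition.
\end{enumerate}

The devices behind (i) are old. The leave-one-out identity is the opening step of Stein's method~\cite{CGS11}, and for the binomial law it reduces to a formula of de Moivre~\cite{DZ91}. The link between a threshold function and the mean absolute value of its linear form is used by Gotsman and Linial~\cite{GL94}. Bounding a first moment below through the second and fourth moments goes back to Littlewood~\cite{littlewood30}. Changing one output letter at the price of the smallest transition probability is familiar from the blowing-up lemma~\cite{AGK76}. Our contribution is their combination with (ii) into a proof of the refined bound.

Section~\ref{sec:main} states the result and Section~\ref{sec:pf} proves it.

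\section{Notation, Definitions and Main Result}
\label{sec:main}

\subsection{Notation}

Logarithms are natural. We fix a DMC $W$ with finite input alphabet $\cX$, finite output alphabet $\cY$ and capacity $C$. Its smallest positive entry is $w$, and $\cY_x\eqdef\{y: W(y|x)>0\}$. We write $\cV$ for the compact convex set of channels $V$ such that $V(\cdot|x)$ is supported in $\cY_x$ for every $x$. For an input distribution $P$ and $V\in\cV$, the mutual information is $\mI(P;V)$ and the conditional relative entropy is $\mD(V\|W|P)\eqdef\sum_xP(x)\mD(V(\cdot|x)\|W(\cdot|x))$. Both are finite, continuous in $(P,V)$ and convex in $V$.

\subsection{Definitions}

With the convention $\min\emptyset=\infty$, the sphere-packing exponents are\footnote{The restriction to $\cV$ does not change the usual definition. If $\mD(V\|W|P)<\infty$, then $V$ agrees with a member of $\cV$ on every row with $P(x)>0$.}
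\[
\Esp(r,P)\eqdef\min_{V\in\cV\,:\,\mI(P;V)\le r}\mD(V\|W|P),\qquad
\Esp(r)\eqdef\max_P\Esp(r,P).
\]
Both are convex and non-increasing in $r$, and both are finite when $r$ exceeds
\[
R_\infty\eqdef\max_P\min_{V\in\cV}\mI(P;V).
\]
Also, $\Esp(r,P)>0$ if and only if $r<\mI(P;W)$. For $R\in(R_\infty,C)$, the largest absolute value of a subgradient of $\Esp$ at $R$ is
\begin{equation}
\rho_R^\ast\eqdef\lim_{r\uparrow R}\frac{\Esp(r)-\Esp(R)}{R-r}.
\label{eq:rho}
\end{equation}
It is finite, and it is positive because $\Esp(R)>0=\Esp(C)$. In~\cite{AW14} this number is written as a maximum over the optimal compositions. The Appendix checks that the two expressions agree.

An $(N,R)$ code $(f,\varphi)$ has $M\ge e^{NR}$ codewords in $\cX^N$ and disjoint decoding regions $\cD_1,\dots,\cD_M\subset\cY^N$. It has constant composition $P$ if every codeword has empirical distribution $P$. Its maximal and average error probabilities are $e(f,\varphi)$ and $\bar e(f,\varphi)$.

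\subsection{Main Result}

The following is the main theorem of~\cite{AW14}, stated with an explicit constant and for the average error probability as well.

\begin{theorem}(Refined sphere-packing bound)
\label{thm:main}
Let $R\in(R_\infty,C)$ and $\zeta>0$, and put
\[
a\eqdef\frac{w^4(R-R_\infty)^3}{64|\cX|^{3/2}},\qquad K\eqdef a^{1+(1+\zeta)\rho_R^\ast}.
\]
There is an $N_0$, depending only on $W$, $R$ and $\zeta$, such that every $(N,R)$ constant composition code with $N\ge N_0$ satisfies
\begin{equation}
e(f,\varphi)\ge\bar e(f,\varphi)\ge K\,\frac{e^{-N\Esp(R)}}{N^{\frac12(1+(1+\zeta)\rho_R^\ast)}}.
\label{eq:main}
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf}

\subsection{Overview}

Sections~\ref{ssec:output}--\ref{ssec:analysis} prove a bound that holds at every blocklength: if a code has $M$ codewords of length $N$ and composition $P$, and $R_\infty<r<\mI(P;W)$, then
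\begin{equation}
\bar e(f,\varphi)\ge\left(\frac{w^4(r-R_\infty)^3}{4|\cX|^{3/2}\sqrt N}-\frac{e^{Nr}}{M}\right)e^{-N\Esp(r,P)}.
\label{eq:finite}
\end{equation}
Section~\ref{ssec:approx} then takes $r$ about $(\log N)/(2N)$ below $R$, so that the first term in the parentheses dominates. As in~\cite{AW14}, this shift is the source of the slope in the pre-factor. To prove \eqref{eq:finite} we use Haroutunian's test channel~\cite{haroutunian68} within the hypothesis testing argument of~\cite{SGB67} and Blahut~\cite{blahut74}.

The binary symmetric channel shows why no limit theorem is needed. Under a symmetric test channel with crossover probability $q$, the number $B$ of flipped letters is binomial. When $Nq$ is an integer, de Moivre's formula reads
\[
\bbE|B-Nq|=2Nq(1-q)\Pr\{B=Nq\}.
\]
Moments alone show that the left side has order $\sqrt N$, so the probability on the right has order $1/\sqrt N$. Lemma~\ref{lem:loo} below is an inequality that plays the role of this formula for a general channel.

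\subsection{Selecting the output distribution}
\label{ssec:output}

Fix $P$ and $r$ with $R_\infty<r<\mI(P;W)$. In this section $x$ ranges over the letters with $P(x)>0$, and $y$ ranges over $\cY_x$. Let $V\in\cV$ be any channel that attains $E\eqdef\Esp(r,P)>0$. We use its output distribution, $Q\eqdef\sum_xP(x)V(\cdot|x)$. Define the information density and its excess over the row minimum,
\[
\imath(x,y)\eqdef\log\frac{V(y|x)}{Q(y)},\qquad
z(x,y)\eqdef\imath(x,y)-\min_{y'\in\cY_x}\imath(x,y')\ge0.
\]
These are finite by the next lemma, which is the known optimality condition for $V$ (cf.~\cite{AW14}, \cite{nakiboglu20}).

\begin{lemma}(Tilted form)
\label{lem:tilt}
We have $\mI(P;V)=r$ and $V(y|x)>0$ for all $y\in\cY_x$. Moreover, there are numbers $\rho>0$ and $\kappa_x\ge1$ such that
\begin{equation}
V(y|x)=\kappa_xW(y|x)e^{-\rho z(x,y)}.
\label{eq:tilt}
\end{equation}
\end{lemma}

\begin{IEEEproof}
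Since $r>R_\infty$, the convex function $\Esp(\cdot,P)$ has a subgradient $-\rho$ at $r$. Every $U\in\cV$ satisfies
\[
\mD(U\|W|P)\ge\Esp(\mI(P;U),P)\ge E-\rho\,(\mI(P;U)-r).
\]
Taking $U=W$ gives $\rho>0$, and taking $U=V$ then gives $\mI(P;V)=r$. Hence $V$ minimizes $L(U)\eqdef\mD(U\|W|P)+\rho\,\mI(P;U)$ over $\cV$.

Suppose that $V(y|x)=0$ for some $y\in\cY_x$, and replace $V$ by $(1-t)V+tW$ with $t\downarrow0$. The relative entropy changes by $\gamma t\log t+O(t)$ for some $\gamma>0$. By convexity, the mutual information increases by at most $t\,\mI(P;W)$. Thus $L$ decreases for small $t$, which is a contradiction.

We may therefore differentiate $L$ at $V$. Its partial derivative in the entry $(x,y)$ is
\[
P(x)\left[\log\frac{V(y|x)}{W(y|x)}+1+\rho\,\imath(x,y)\right].
\]
Mass can be moved in either direction between any two letters of $\cY_x$, so this derivative does not depend on $y$. This proves \eqref{eq:tilt} for some $\kappa_x>0$. Summing \eqref{eq:tilt} over $y$ and using $z\ge0$ gives $\kappa_x\ge1$.
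\end{IEEEproof}

The next lemma supplies all the uniformity that we need. Note that $\rho$ does not appear in it.

\begin{lemma}(Uniform bounds)
\label{lem:uniform}
\begin{enumerate}
\item[(i)] For each $x$ there is a letter $y_x$ with $z(x,y_x)=0$ and $V(y_x|x)\ge W(y_x|x)\ge w$.
\item[(ii)] $z(x,y)\le\log\frac{1}{wP(x)}$.
\item[(iii)] $\sum_{x,y}P(x)V(y|x)z(x,y)\ge r-R_\infty$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $y_x$ minimize $\imath(x,\cdot)$ on $\cY_x$. Item (i) follows from \eqref{eq:tilt}. Item (ii) follows because $Q(y)\ge P(x)V(y|x)$ gives $\imath(x,y)\le\log(1/P(x))$, while $\imath(x,y_x)\ge\log V(y_x|x)\ge\log w$.

For item (iii), choose $U\in\cV$ with $\mI(P;U)\le R_\infty$, and let $Q_U$ be its output distribution under $P$. Then
\[
\sum_xP(x)\imath(x,y_x)\le\sum_{x,y}P(x)U(y|x)\imath(x,y)
=\mI(P;U)-\big[\mD(U\|V|P)-\mD(Q_U\|Q)\big]\le R_\infty,
\]
since the term in brackets is non-negative by data processing. Subtract this from $\sum_{x,y}P(x)V(y|x)\imath(x,y)=\mI(P;V)=r$.
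\end{IEEEproof}

\subsection{Hypothesis testing reduction}
\label{ssec:reduction}

Consider a code with $M$ codewords of composition $P$, and let $(x_1,\dots,x_N)$ be the codeword of message $m$. Define the product measures
\[
\bbW\eqdef\prod_{n=1}^NW(\cdot|x_n),\qquad \bbV\eqdef\prod_{n=1}^NV(\cdot|x_n),\qquad \bbQ\eqdef Q^N.
\]
From now on $\bbE$ denotes expectation under $\bbV$. On $\prod_n\cY_{x_n}$, which is the common support of $\bbW$ and $\bbV$, put
\[
Z_n\eqdef z(x_n,Y_n),\qquad S\eqdef\sum_{n=1}^NZ_n,\qquad \mu_n\eqdef\bbE Z_n,\qquad \mu\eqdef\bbE S,
\]
where $Y_n$ is the $n$-th output letter. On this set,
\begin{equation}
\log\frac{\bbV}{\bbQ}=Nr+(S-\mu),\qquad \log\frac{\bbV}{\bbW}=NE-\rho\,(S-\mu).
\label{eq:llr}
\end{equation}
Indeed, the two sides of each identity differ by a constant, by the definition of $z$ and by \eqref{eq:tilt}, and they have the same mean under $\bbV$.

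Let $\alpha_N\eqdef\bbW\{S\le\mu\}$. This is the type-I error probability of a likelihood ratio test of $\bbW$ against $\bbQ$. It does not depend on $m$, because the codewords are permutations of one another. By \eqref{eq:llr}, at every point of $\{S\le\mu\}$ we have $\bbW\le e^{-NE}\bbV\le e^{N(r-E)}\bbQ$. Therefore
\[
\bbW(\cD_m^c)\ge\alpha_N-\bbW\big(\cD_m\cap\{S\le\mu\}\big)\ge\alpha_N-e^{N(r-E)}\bbQ(\cD_m).
\]
Averaging over $m$ and using $\sum_m\bbQ(\cD_m)\le1$, we obtain
\begin{equation}
\bar e(f,\varphi)\ge\alpha_N-\frac{e^{Nr}}{M}\,e^{-NE}.
\label{eq:reduction}
\end{equation}

\subsection{Analysis of the hypothesis test}
\label{ssec:analysis}

We bound $\alpha_N$ by estimating $\bbE|S-\mu|$ from both sides. The $Z_n$ are independent under each of $\bbV$ and $\bbW$. With $b_n\eqdef\log\frac1{wP(x_n)}$, Lemma~\ref{lem:uniform} says that
\begin{equation}
\bbV\{Z_n=0\}\ge w,\qquad \bbW\{Z_n=0\}\ge w,\qquad 0\le Z_n\le b_n,\qquad \mu\ge N(r-R_\infty).
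\label{eq:facts}
\end{equation}
Since $(\log t)^2\le t$ for $t\ge1$ and the letter $x$ occurs $NP(x)$ times in the codeword,
\begin{equation}
\sum_nb_n^2\le\sum_n\frac1{wP(x_n)}\le\frac{N|\cX|}{w},
\qquad\text{and hence}\qquad
\sum_nb_n\le N\sqrt{\frac{|\cX|}{w}}.
\label{eq:b}
\end{equation}

\begin{lemma}(Leave-one-out bound)
\label{lem:loo}
\[
\bbE|S-\mu|\le\frac{2|\cX|^{1/2}}{w^{3/2}}\,N e^{NE}\alpha_N.
\]
\end{lemma}

\begin{IEEEproof}
The variable $Z_n-\mu_n$ has mean zero and is independent of $S-Z_n$. Hence
\begin{align*}
\tfrac12\bbE|S-\mu|=\bbE\big[(S-\mu)\ind{S>\mu}\big]
&=\sum_n\bbE\big[(Z_n-\mu_n)\big(\ind{S>\mu}-\ind{S-Z_n>\mu}\big)\big]\\
&\le\sum_nb_n\,\bbV\{S-Z_n\le\mu<S\}\\
&\le e^{NE}\sum_nb_n\,\bbW\{S-Z_n\le\mu\}.
\end{align*}
The first inequality uses $0\le Z_n\le b_n$. The second holds because $\bbV\le e^{NE}\bbW$ on $\{S>\mu\}$, by \eqref{eq:llr}. Independence under $\bbW$ gives
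\[
w\,\bbW\{S-Z_n\le\mu\}\le\bbW\{Z_n=0,\ S-Z_n\le\mu\}\le\alpha_N,
\]
and \eqref{eq:b} completes the proof.
\end{IEEEproof}

\begin{lemma}(Moment bound)
\label{lem:moment}
\[
\bbE|S-\mu|\ge\frac{w^{5/2}(r-R_\infty)^3}{\sqrt3\,|\cX|}\sqrt N.
\]
\end{lemma}

\begin{IEEEproof}
The event $\{Z_n=0\}$ alone contributes at least $w\mu_n^2$ to the variance of $Z_n$. By \eqref{eq:facts},
\[
\bbE(S-\mu)^2\ge w\sum_n\mu_n^2\ge\frac{w\mu^2}{N}\ge wN(r-R_\infty)^2.
\]
Expanding the fourth power and using independence, $|Z_n-\mu_n|\le b_n$ and \eqref{eq:b},
\[
\bbE(S-\mu)^4\le\sum_nb_n^4+3\sum_{n\ne k}b_n^2b_k^2\le3\left(\frac{N|\cX|}{w}\right)^2.
\]
Substitute these two bounds into H\"older's inequality in the form $\bbE|T|\ge(\bbE T^2)^{3/2}/(\bbE T^4)^{1/2}$, with $T=S-\mu$.
\end{IEEEproof}

Since $2\sqrt3<4$, the two lemmas give
\[
\alpha_N\ge\frac{w^4(r-R_\infty)^3}{4|\cX|^{3/2}\sqrt N}\,e^{-NE}.
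\]
Together with \eqref{eq:reduction}, this proves \eqref{eq:finite}.

\subsection{Approximation of the exponent}
\label{ssec:approx}

Define $r_N$ by $e^{-N(R-r_N)}=a/\sqrt N$. Then $r_N\to R$, and $r_N<R$ for large $N$. By \eqref{eq:rho} and $\rho_R^\ast>0$, for all large $N$,
\begin{equation}
r_N-R_\infty\ge\tfrac12(R-R_\infty),\qquad
\Esp(r_N)\le\Esp(R)+(1+\zeta)\rho_R^\ast(R-r_N).
\label{eq:rN}
\end{equation}
Consider an $(N,R)$ code with constant composition $P$.

Suppose first that $\mI(P;W)>r_N$, and apply \eqref{eq:finite} with $r=r_N$. The first term in the parentheses is at least $2a/\sqrt N$, and the second is at most $a/\sqrt N$. Since $\Esp(r_N,P)\le\Esp(r_N)$, \eqref{eq:rN} yields
\[
\bar e(f,\varphi)\ge\frac a{\sqrt N}\,e^{-N\Esp(r_N)}
\ge\left(\frac a{\sqrt N}\right)^{1+(1+\zeta)\rho_R^\ast}e^{-N\Esp(R)},
\]
which is \eqref{eq:main}.

Suppose instead that $\mI(P;W)\le r_N$. The mutual information between a uniform message and the channel output is at most $N\mI(P;W)$, because $W$ is memoryless and $\mI(\cdot\,;W)$ is concave. Fano's inequality therefore gives
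\[
\bar e(f,\varphi)\ge1-\frac{Nr_N+\log2}{NR}=\frac{1}{NR}\log\frac{\sqrt N}{2a}.
\]
For large $N$ this exceeds the right side of \eqref{eq:main}, since $\Esp(R)>0$.

None of the conditions on $N$ involves $P$ or the code, so Theorem~\ref{thm:main} is proved.

\begin{remark}
The parameter $\zeta$ enters only through \eqref{eq:rN}. If $\Esp(R-t)\le\Esp(R)+\rho_R^\ast t+O(t^2)$ as $t\downarrow0$, then the same argument gives \eqref{eq:main} with $\zeta=0$ and $K/2$ in place of $K$, because $N(R-r_N)^2\to0$. \hfill$\Diamond$
\end{remark}

\appendix[Equivalence of the two expressions for $\rho_R^\ast$]

The slope in~\cite{AW14} is given by the right side of
\begin{equation}
\rho_R^\ast=\max_{P\,:\,\Esp(R,P)=\Esp(R)}|\Esp'(R,P)|.
\label{eq:danskin}
\end{equation}
That this equals the largest absolute value of a subgradient is observed there. We include a direct proof so that nothing is borrowed from that paper. We read $\Esp'(R,P)$ as the left derivative in the rate, which exists by convexity and equals the derivative wherever the latter is defined.

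If $\Esp(R,P)=\Esp(R)$, then $\Esp(\cdot,P)\le\Esp(\cdot)$ implies $|\Esp'(R,P)|\le\rho_R^\ast$. It remains to find such a $P$ with equality.

First, $\Esp(r,\cdot)$ is upper semicontinuous for $r>R_\infty$. To see this, suppose $\Esp(r,P)<t$, and mix a minimizing channel with a small amount of a channel $U\in\cV$ satisfying $\mI(P;U)\le R_\infty$. The mixture $V$ has $\mI(P;V)<r$ and $\mD(V\|W|P)<t$, and both inequalities persist under small changes of $P$.

Now put $g_P(r)\eqdef\Esp(r,P)-\Esp(R)-\rho_R^\ast(R-r)$. For $r\in(R_\infty,R)$, the set $\{P: g_P(r)\ge0\}$ is compact by the preceding paragraph. It contains every maximizer of $\Esp(r,\cdot)$, because $-\rho_R^\ast$ is a subgradient of $\Esp$ at $R$. These sets decrease as $r\uparrow R$, since each $g_P$ is convex and $g_P(R)\le0$. Hence some $P$ belongs to all of them. For this $P$, continuity of $g_P$ gives $g_P(R)=0$, that is, $\Esp(R,P)=\Esp(R)$. Finally, $g_P\ge0$ on $(R_\infty,R)$ gives $|\Esp'(R,P)|\ge\rho_R^\ast$, which proves \eqref{eq:danskin}.

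\end{document}
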